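\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[top=1.3in, bottom=1.3in, left=1.25in, right=1.25in]{geometry}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IU}{\mathbb{U}}
\newcommand{\bsA}{{\boldsymbol{A}}}
\newcommand{\bsE}{{\boldsymbol{E}}}
\newcommand{\bsJ}{{\boldsymbol{J}}}
\newcommand{\bsM}{{\boldsymbol{M}}}
\newcommand{\bsP}{{\boldsymbol{P}}}
\newcommand{\bsV}{{\boldsymbol{V}}}
\newcommand{\bsW}{{\boldsymbol{W}}}
\newcommand{\bssig}{{\boldsymbol{\sigma}}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\dlab}{\langle\!\langle}
\newcommand{\drab}{\rangle\!\rangle}
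\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\let\geq\geqslant
\let\leq\leqslant

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Confining potentials for first order systems]{On the existence of confining potentials for first order differential operators on domains in $\IR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetric first order systems on a domain $\Om\subset\IR^d$ can be made essentially self-adjoint by adding a potential. The principal coefficients are of class $C^1(\Om)$, and nothing is assumed about ellipticity or about the boundary. Such a potential exists if and only if almost every point of $\Om$ lies on a curve which is defined for all times and moves with velocities allowed by the symbol. In that case a generic smooth potential will do. Otherwise, for $d\geq2$, one of the deficiency indices is infinite for every potential. In particular, the Dirac, Maxwell and elastic systems are generically essentially self-adjoint on every domain. On a bounded smooth domain, with coefficients regular up to the boundary, the only obstruction is a point where the boundary matrix is definite.
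\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper is about the operators
\begin{equation}\label{E:op}
\ID_\bsV=\bsE^{-1}\bigg(\sum_{j=1}^d\frac12\big(\bsA^jD_j+D_j\bsA^j\big)+\bsV\bigg),\qquad D_j=-i\frac{\partial}{\partial x_j},
\end{equation}
on a domain $\Om\subset\IR^d$. The coefficients are Hermitian $k\times k$ matrices, with $\bsE,\bsA^j\in C^1(\Om)$, $\bsE>0$ and $\bsV\in L^2_{\rm loc}(\Om)$. On $C_0^1(\Om)^k$ the operator is symmetric for the scalar product $\int_\Om\langle\Phi,\bsE\Psi\rangle\,dx$. We call the potential $\bsV$ \emph{confining} if $\ID_\bsV$ is essentially self-adjoint. The equation $i\partial_t\Psi=\ID_\bsV\Psi$ then determines an energy preserving evolution without any boundary condition. Our question is: for which $\bsE$ and $\bsA^j$ does a confining potential exist?

The classical criteria apply when the potential plays no role. Chernoff \cite{Ch}, Fattorini \cite{Fa}, Cowling and Martini \cite{CM}, and G.~Nenciu and I.~Nenciu \cite{NN} prove essential self-adjointness under completeness assumptions which prevent even the fastest signal from leaving $\Om$ in finite time; see \cite{LM} for $d=1$. These assumptions fail in the most common situation, a bounded domain in which the speeds do not tend to zero at the boundary. Confinement must then be supplied by the potential. For Schr\"odinger operators this is always possible, since a sufficiently large positive potential confines (see \cite{NN1} and its references). For first order operators it is not: no potential confines $-i\,d/dx$ to $(0,1)$.

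The closest earlier work is that of Nenciu, Nenciu and Obermeyer \cite{NNO}. They show that potentials which anticommute with all the $\bsA^j$ are confining under growth and regularity conditions, and they also treat planar Dirac operators with magnetic fields. Many systems, for instance the Weyl operator in $\IR^3$, have no nonzero anticommuting potential. To our knowledge, a necessary and sufficient condition was known only for $k=1$. There the operator is a vector field, and by the theorem of Povzner and Nelson \cite{Po,Ne} essential self-adjointness means that almost every integral curve is complete.

We answer the question for all systems \eqref{E:op}. The velocities at which energy can flow at the point $x$ form the compact convex set
\begin{equation}\label{E:K}
K(x)=\operatorname{conv}\Big\{\big(\langle u,\bsA^j(x)u\rangle\big)_{j=1}^d\ \Big|\ u\in\IC^k,\ \langle u,\bsE(x)u\rangle=1\Big\}.
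\end{equation}
A \emph{ray} is a locally Lipschitz curve $\gamma$ in $\Om$ with $\dot\gamma(t)\in K(\gamma(t))$ for almost every $t$. These are the influence curves of the theory of hyperbolic equations \cite{JMR}. Theorem~\ref{T:1} below says that
\begin{quote}
\emph{a confining potential exists if and only if almost every point of $\Om$ lies on a ray defined for all $t\in\IR$, and in that case a generic smooth potential is confining.}
\end{quote}
If the condition fails and $d\geq2$, one of the deficiency indices is infinite for every potential.

This gives an exact form to the principle, put forward in \cite{NN}, that confinement means that disturbances do not reach the boundary. The completeness condition of \cite{NN} forbids \emph{every} ray to escape. What is needed for generic essential self-adjointness is only that \emph{one} ray through almost every point does not escape. For elliptic systems in $d\geq2$, and for the Maxwell and elastic systems, constant curves are rays, so the condition holds on every domain. It also holds for many systems which admit no energy conserving local boundary condition (Section~\ref{S:4}).

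The proof rests on the observation that a Hermitian potential can turn one given function $\Psi$ into a solution as soon as $\Psi$ satisfies a single real equation, the local conservation law for the energy. It is easy to satisfy this law with an incoherent mixture of waves which carries the energy along rays. The main step is to replace the mixture by one rapidly oscillating function, and this is done by convex integration. Several ideas are borrowed. The oscillation is Kuiper's corrugation from the theory of isometric embeddings \cite{Ku}, in the form given in \cite{CDS}. The selection of a good family of rays uses the convex formulation of feedback problems by means of densities \cite{Ra,KHJ}. The relation between the current and self-adjointness is familiar from Bohmian mechanics \cite{TT}, and the use of Baire's theorem is in the spirit of \cite{Si}.

Section~\ref{S:2} contains the theorem and its proof. Section~\ref{S:3} turns the criterion into explicit tests, and Section~\ref{S:4} applies these to some equations of physics.

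Two limitations should be stated. The theorem describes what the principal part allows, and what happens generically; it does not decide whether an individual potential is confining. Also, the proof gives no bound on the growth of a confining potential near the boundary.

\section{The main result}\label{S:2}

The scalar product $\langle\cdot,\cdot\rangle$ of $\IC^k$ is antilinear in its first argument. We write $\dlab\cdot,\cdot\drab$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Om)^k$, and $\bssig(x,\xi)=\sum_j\xi_j\bsA^j(x)$. By \eqref{E:K},
\begin{equation}\label{E:supp}
\max_{v\in K(x)}\xi\cdot v\ \text{ is the largest eigenvalue of }\ \bsE(x)^{-1}\bssig(x,\xi).
\end{equation}
Let $\tau_+(x)$, respectively $\tau_-(x)$, be the supremum of those $t\geq0$ for which there is a ray $\gamma$ with $\gamma(0)=x$ defined on $[0,t]$, respectively on $[-t,0]$. The deficiency indices are
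\[
n_\pm(\bsV)=\dim\Ran(\ID_\bsV\mp i)^\perp ,
\]
and $\bsV$ is confining if and only if both vanish. Let $\cV$ be the Fr\'echet space of Hermitian $C^\infty$ potentials on $\Om$, with locally uniform convergence of all derivatives, and let $\cV_0$ be the closed subspace of traceless ones. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{theorem}\label{T:1}
Let $\bsE,\bsA^1,\dots,\bsA^d\in C^1(\Om)$ be Hermitian, with $\bsE>0$. Statements {\rm i.} and {\rm ii.} hold for either choice of sign.
\begin{itemize}
\item[i.] If $\tau_\pm=\infty$ almost everywhere, then $n_\pm(\bsV)=0$ for generic $\bsV\in\cV$. When $\bsE=\one$ and $k\geq2$, the same is true for generic $\bsV\in\cV_0$.
\item[ii.] If $\tau_\pm<\infty$ on a set of positive measure, then $n_\pm(\bsV)\geq1$ for every Hermitian $\bsV\in L^2_{\rm loc}(\Om)$. If moreover $d\geq2$, then $n_\pm(\bsV)=\infty$ for every such $\bsV$.
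\item[iii.] The following are equivalent:
\begin{itemize}
\item[(a)] $\ID_\bsV$ is essentially self-adjoint for some $\bsV\in L^2_{\rm loc}(\Om)$;
\item[(b)] $\ID_\bsV$ is essentially self-adjoint for generic $\bsV\in\cV$;
\item[(c)] almost every point of $\Om$ lies on a ray defined on all of $\IR$.
\end{itemize}
\end{itemize}
\end{theorem}

The lemmas which follow concern the case $\bsE=\one$ and the sign $+$. The general case is reduced to this one in the proof of the theorem. Put
\[
\IL=\sum_j\bsA^j\partial_j+\frac12\sum_j(\partial_j\bsA^j),\qquad \IT_\bsV=i\ID_\bsV=\IL+i\bsV .
\]
Then $n_+(\bsV)=\dim\Ran(1+\IT_\bsV)^\perp$. The current $\bsJ[\Psi]=(\langle\Psi,\bsA^j\Psi\rangle)_{j}$ satisfies the pointwise identity
\begin{equation}\label{E:cont}
\re\langle\Psi,\IT_\bsV\Psi\rangle=\tfrac12\dv\bsJ[\Psi],
\end{equation}
whose right side does not involve $\bsV$. We shall use Friedrichs' lemma in the following form.

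\begin{theorem}[\cite{Fr}]\label{T:F}
Let $T$ be a first order system on $\Om$ with $C^1$ principal coefficients and continuous zero order coefficient. Let $\Phi\in L^2$ have compact support in $\Om$, and suppose that $T\Phi\in L^2$ in the sense of distributions. Then the mollifications $\Phi_\eps$ of $\Phi$ satisfy $\Phi_\eps\to\Phi$ and $T\Phi_\eps\to T\Phi$ in $L^2$.
\end{theorem}

We begin with the classical part of the argument. For a $C^1$ vector field $b$ on $\Om$, let $F_t$ be its local flow and let $\tau_b(x)\in(0,\infty]$ be the forward lifetime of the integral curve starting at $x$. The sets $\{\tau_b>t\}$ are open.

\begin{lemma}\label{L:transport}
\begin{itemize}
\item[i.] Let $\alpha\in\{\frac12,1\}$, and let $f$ be continuous with compact support in $\{\tau_b>t\}$. For $0\leq s\leq t$ define $f_s(F_sx)=f(x)(\det DF_s(x))^{-\alpha}$, and $f_s=0$ outside $F_s(\supp f)$. Then $\int|f_s|^{1/\alpha}=\int|f|^{1/\alpha}$, and
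\[
f-e^{-t}f_t=\lim_{n\to\infty}(1+b\cdot\nabla+\alpha\dv b)\,u_n\quad\text{in }L^2
\]
with $u_n\in C_0^\infty(\Om)$. The $u_n$ can be supported in any given neighborhood of $\bigcup_{s\leq t}F_s(\supp f)$, and they are nonnegative if $f$ is.
\item[ii.] Let $\varphi$ be a bounded Borel function with $\varphi(F_tx)\geq e^t\varphi(x)$ for $0\leq t<\tau_b(x)$. Then $\int\varphi\,(\rho+\dv(\rho b))\,dx\leq0$ for all $0\leq\rho\in C_0^1(\Om)$.
\end{itemize}
\end{lemma}

\begin{proof}
i. The first assertion is a change of variables. By Liouville's formula for $\det DF_s$, we have $\partial_sf_s+(b\cdot\nabla+\alpha\dv b)f_s=0$ in the sense of distributions. So $u=\int_0^te^{-s}f_s\,ds$ solves $(1+b\cdot\nabla+\alpha\dv b)u=f-e^{-t}f_t$. Apply Theorem~\ref{T:F} to $u$.

ii. Transport $\rho$ as in i., with $\alpha=1$. For small $t>0$,
\[
\int\varphi\rho_t\,dx=\int\varphi(F_tx)\rho(x)\,dx\geq e^t\int\varphi\rho\,dx .
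\]
Since $\rho_t(y)=\rho(F_{-t}y)\exp\big(-\int_0^t\dv b(F_{-s}y)\,ds\big)$, the quotient $(\rho_t-\rho)/t$ tends uniformly to $-\dv(\rho b)$ as $t\to0$. The claim follows.
\end{proof}

A \emph{density matrix} is a matrix $\bsP\geq0$ with $\Tr\bsP=1$. For a density matrix $\bsP$, which may depend on $x$, put
\[
b_\bsP(x)=\big(\Tr\bsP\bsA^j(x)\big)_{j=1}^d .
\]
The set $K(x)$ consists exactly of the vectors $b_\bsP(x)$, so integral curves of $b_\bsP$ are rays. Let $\cP$ be the set of $C^1$ maps from $\Om$ to the positive definite density matrices.

For a matrix-valued function $0\leq\bsM\in C_0^1(\Om)$ put
\[
Q(\bsM)=\Tr\bsM+\sum_j\partial_j\Tr(\bsM\bsA^j).
\]
Fix $\bsP_0\in\cP$ and $0\leq\chi\in C_0^1(\Om)$ with $\chi=1$ on $\supp\bsM$. For $\eta>0$, the functions $\bsP=(\bsM+\eta\bsP_0)/(\Tr\bsM+\eta)\in\cP$ and $\rho=\Tr\bsM+\eta\chi$ satisfy $\rho\bsP=\bsM+\eta\chi\bsP_0$. Hence
\begin{equation}\label{E:reg}
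\rho+\dv(\rho\,b_\bsP)=Q(\bsM)+\eta\,Q(\chi\bsP_0)\longrightarrow Q(\bsM)\quad\text{in }L^1\text{ as }\eta\to0 .
\end{equation}
Note that $\bsP=\bsP_0$ wherever $\bsM=(\Tr\bsM)\bsP_0$.

\begin{lemma}\label{L:ray}
Let $\gamma:[0,t]\to\Om$ be a ray and let $N\subset\Om$ be an open neighborhood of its image. There are constant density matrices $\bsP_1,\dots,\bsP_m$ and times $t_1+\dots+t_m=t$ with the following property. Starting from any point near $\gamma(0)$, one can follow $b_{\bsP_1}$ for time $t_1$, then $b_{\bsP_2}$ for time $t_2$, and so on, without leaving $N$. In particular, $\tau_+$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By Filippov's selection lemma \cite{Fi}, $\dot\gamma(s)=b_{\bsP(s)}(\gamma(s))$ almost everywhere, for some measurable family of density matrices $\bsP(s)$. Approximate this family in $L^1(0,t)$ by step functions with values in the density matrices. The $\bsA^j$ are locally Lipschitz, so Gronwall's inequality shows that the corresponding solutions with initial points near $\gamma(0)$ stay uniformly close to $\gamma$.
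\end{proof}

The next lemma assembles rays, chosen separately at each point, into one flow.

\begin{lemma}\label{L:flow}
If $\tau_+=\infty$ almost everywhere, then there is $\bsP\in\cP$ such that $b=b_\bsP$ satisfies $\tau_b=\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Write $\tau_\bsP$ for $\tau_{b_\bsP}$, and fix a strictly positive $g\in L^1(\Om)$. We claim that for every $\bsP_0\in\cP$, compact $X\subset\Om$ and $\eps>0$ there is $\bsP\in\cP$ with
\begin{equation}\label{E:claim}
\bsP=\bsP_0\ \text{ on }X,\qquad\int_\Om e^{-\tau_\bsP}g\,dx<\eps .
\end{equation}
Let $\mathcal C$ be the closure, in the real space $L^1(\Om)$, of the set of all $Q(\bsM)$ with $0\leq\bsM\in C_0^1(\Om)$ and $\bsM=(\Tr\bsM)\bsP_0$ on $X$. It is a closed convex cone. It suffices to show that $g\in\mathcal C$. Indeed, \eqref{E:reg} then gives $\bsP\in\cP$, equal to $\bsP_0$ on $X$, and $0\leq\rho\in C_0^1(\Om)$ with $\|g-\rho-\dv(\rho b_\bsP)\|_{L^1}<\eps$. Lemma~\ref{L:transport}ii., applied to $e^{-\tau_\bsP}$, yields \eqref{E:claim}.

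Suppose that $g\notin\mathcal C$. By the Hahn--Banach theorem there is a real $\varphi\in L^\infty(\Om)$ with $\int\varphi h\leq0$ for all $h\in\mathcal C$ and $\int\varphi g>0$. Thus $s^*=\operatorname{ess\,sup}\varphi>0$. Call a motion \emph{allowed} if it follows $b_{\bsP_0}$, or if it follows $b_{\bsP'}$ for a constant density matrix $\bsP'$ and avoids $X$. Let $f\geq0$ be continuous, with a compact support which undergoes an allowed motion for time $t$. Apply Lemma~\ref{L:transport}i.\ with $\alpha=1$, and take $\bsM=u_n\bsP_0$ or $\bsM=u_n\bsP'$. This shows that $f-e^{-t}f_t\in\mathcal C$, so
\[
\int\varphi f\,dx\leq e^{-t}\int\varphi f_t\,dx .
\]
The function $f_t$ is nonnegative, continuous and compactly supported, and it has the same integral as $f$. We may therefore iterate. It follows that $\varphi\leq e^{-t}s^*$ almost everywhere on any open set which can be moved for a total time $t$ by a finite succession of allowed motions.

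Choose a compact $X'\subset\Om$ whose interior contains $X$. The velocities are bounded on $X'$. Hence there is $t>0$ such that $\tau_{\bsP_0}>t$ on $X'$, and such that no ray of duration $t$ which starts outside $X'$ meets $X$. Every point of $X'$ has a neighborhood which can be moved by $b_{\bsP_0}$ for time $t$. Almost every point outside $X'$ is the starting point of a ray of duration $t$. By Lemma~\ref{L:ray} with $N=\Om\setminus X$, such a point has a neighborhood which can be moved for time $t$ by allowed motions. So $\varphi\leq e^{-t}s^*$ almost everywhere in $\Om$. This contradicts $s^*>0$, and \eqref{E:claim} is proved.

Now start from any $\bsP_0\in\cP$ and any compact $X_0$. Given $\bsP_{n-1}$ and $X_{n-1}$, use \eqref{E:claim} to choose $\bsP_n$, equal to $\bsP_{n-1}$ on $X_{n-1}$, with $\int e^{-\tau_{\bsP_n}}g<e^{-2n}$. The integral of $g$ over $\{\tau_{\bsP_n}\leq n\}$ is then less than $e^{-n}$. Let $\Gamma_n$ be the set of points whose $b_{\bsP_n}$-curve is defined on $[0,n]$ and stays in $X_n$ during that time. We can choose the compact set $X_n\supset X_{n-1}$ so large that $\int_{\Om\setminus\Gamma_n}g<e^{-n}$, and so that the interiors of the $X_n$ exhaust $\Om$. The function $\bsP$ which equals $\bsP_n$ on $X_n$ belongs to $\cP$, and $\tau_\bsP\geq n$ on $\Gamma_n$. Hence $\tau_\bsP=\infty$ almost everywhere.
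\end{proof}

The first part of the next proof is the Povzner--Nelson argument.

\begin{lemma}\label{L:glue}
Let $b$ be a $C^1$ vector field with $\tau_b=\infty$ almost everywhere. Let $\wti\IT$ be an operator of the form $\IT_\bsV$, with Hermitian coefficients $\wti\bsA^j\in C^1(\Om)$ and a continuous Hermitian potential $\wti\bsV$. Suppose that $\wti\bsA^j=b_j\one$ and $\wti\bsV=0$ outside a compact subset of $\Om$. Then $(1+\wti\IT)\,C_0^1(\Om)^k$ is dense in $L^2(\Om)^k$.
\end{lemma}

\begin{proof}
Let $\IL_b=b\cdot\nabla+\frac12\dv b$ act on each component. By Lemma~\ref{L:transport}i.\ with $\alpha=\frac12$, we have $\dist(f,\Ran(1+\IL_b))\leq e^{-1}\|f\|$ for all continuous $f$ with compact support in $\{\tau_b>1\}$. These functions are dense in $L^2$. So the inequality holds for all $f$, and $\Ran(1+\IL_b)$ is dense. By von Neumann's formula \cite[\S X.1]{RS}, every $\Phi\in L^2$ with $\IL_b\Phi\in L^2$ is therefore the sum of an element of the domain of the closure of $\IL_b$ and a solution $\Phi_-\in L^2$ of $\IL_b\Phi_-=-\Phi_-$. Consequently
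\begin{equation}\label{E:sign}
\re\dlab\Phi,\IL_b\Phi\drab=-\|\Phi_-\|^2\leq0 .
\end{equation}

Let $\Phi\in L^2$ be orthogonal to $\Ran(1+\wti\IT)$, so that $\wti\IT\Phi=\Phi$ in the sense of distributions. Take $\chi\in C_0^\infty(\Om)$ equal to $1$ near the compact set in the hypothesis. By Theorem~\ref{T:F}, $\chi\Phi$ lies in the domain of the closure of $\wti\IT$. Hence $\dlab\chi\Phi,\wti\IT\Phi'\drab=-\dlab\wti\IT(\chi\Phi),\Phi'\drab$ whenever $\Phi',\wti\IT\Phi'\in L^2$. Expanding $\Phi=\chi\Phi+(1-\chi)\Phi$ and using \eqref{E:sign}, we obtain
\[
\|\Phi\|^2=\re\dlab\Phi,\wti\IT\Phi\drab=\re\dlab(1-\chi)\Phi,\IL_b(1-\chi)\Phi\drab\leq0 .\qedhere
\]
\end{proof}

We come to the construction of the potential. Fix an open set $U\subset\Om$. For a finite family $\Xi=(\Psi_0,\dots,\Psi_m)$ of compactly supported Lipschitz functions $\Om\to\IC^k$, put
\[
\rho[\Xi]=\sum_l|\Psi_l|^2,\qquad
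q[\Xi]=\rho[\Xi]+\frac12\dv\sum_l\bsJ[\Psi_l],\qquad
\cF[\Xi]=\int_{U\cap\{\rho[\Xi]>0\}}\frac{q[\Xi]^2}{\rho[\Xi]}\,dx .
\]
The functions $\rho[\Xi]$ and $q[\Xi]$ depend only on the matrix $\sum_l\Psi_l\Psi_l^*$, and they do so linearly.

The functional $\cF$ is continuous under $H^1$ convergence with supports in a fixed compact subset of $\Om$. To see this, let $\hat\Xi=\Xi/|\Xi|$ where $\Xi\neq0$, and $\hat\Xi=0$ elsewhere. By \eqref{E:cont},
\[
\cF[\Xi]=\int_U\big(\re\langle\hat\Xi,(1+\IL)\Xi\rangle\big)^2\,dx .
\]
If $\Xi_n\to\Xi$ as above, then $(1+\IL)\Xi_n\to(1+\IL)\Xi$ in $L^2$. The bounded functions $\hat\Xi_n$ converge in measure to $\hat\Xi$ on $\{\Xi\neq0\}$, while $(1+\IL)\Xi=0$ almost everywhere on $\{\Xi=0\}$. Hence $\cF[\Xi_n]\to\cF[\Xi]$.

For a single function, $\cF$ measures the error which no potential can remove.

\begin{lemma}\label{L:pot}
Let $\Psi\in C_0^1(\Om)^k$, let $\bsV$ be continuous and Hermitian, and let $\eps>0$. There is a continuous Hermitian $\bsW$ with compact support in $U$ such that
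\[
\int_U\big|(1+\IT_{\bsV+\bsW})\Psi\big|^2dx<\cF[\Psi]+\eps .
\]
If $k\geq2$, then $\bsW$ can be taken traceless.
\end{lemma}

\begin{proof}
Let $r=(1+\IT_\bsV)\Psi$ and $U'=U\cap\{\Psi\neq0\}$. Almost everywhere on $U\setminus U'$ we have $r=0$. On $U'$, \eqref{E:cont} gives $r=q[\Psi]\,|\Psi|^{-2}\Psi+r'$ with $\re\langle\Psi,r'\rangle=0$. Put $y=ir'$, so that $\langle\Psi,y\rangle$ is real. The matrix
\[
\bsW_0=\frac{y\Psi^*+\Psi y^*}{|\Psi|^2}-\frac{\langle\Psi,y\rangle}{|\Psi|^4}\,\Psi\Psi^*
\]
is Hermitian and continuous on $U'$, and $i\bsW_0\Psi=iy=-r'$. If $k\geq2$, we make it traceless by adding a real multiple of the projection onto $\Psi^\perp$. For $\bsW=\beta\bsW_0$ with $\beta\in C_0^\infty(U';[0,1])$ we find
\[
\big|(1+\IT_{\bsV+\bsW})\Psi\big|^2=\frac{q[\Psi]^2}{|\Psi|^2}+(1-\beta)^2|r'|^2\quad\text{on }U'.
\]
Since $|r'|\leq|r|\in L^2$, it remains to let $\beta$ increase to $1$ on $U'$.
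\end{proof}

By a \emph{beam} we mean a product $he$ of the following kind. There are an open ball $B$ with $\bar B\subset U$ and an index $j$ such that $e\in C^1(\bar B)^k$, the function $\langle e,\bsA^je\rangle$ has no zero in $\bar B$, and $h$ is a real Lipschitz function with compact support in $B$. The following lemma is the heart of the proof.

\begin{lemma}\label{L:corr}
Let $\Psi_0\in C_0^1(\Om)^k$, let $\Psi_1,\dots,\Psi_m$ be beams, and let $\eps>0$. There is $\Psi\in C_0^1(\Om)^k$ such that $\Psi-\Psi_0$ has compact support in $U$ and
\[
\cF[\Psi]<\cF[\Psi_0,\dots,\Psi_m]+\eps .
\]
\end{lemma}

\begin{proof}
By mollifying the factors $h$ and using the continuity of $\cF$, we may assume that all the beams are $C^1$. By induction, it suffices to remove the last beam $\Psi_m=he$, at an arbitrarily small cost in $\cF$, by changing $\Psi_0$ in a compact subset of its ball $B$. Write $\Xi=(\Psi_0,\dots,\Psi_m)$. On $\bar B$ put
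\[
v=\langle e,\bsA^je\rangle,\qquad\zeta=v^{-1}\langle e,\bsA^j\Psi_0\rangle,\qquad\Psi^\perp=\Psi_0-\zeta e ,
\]
so that $\langle e,\bsA^j\Psi^\perp\rangle=0$.

\smallskip
\noindent\emph{(1) We may assume that $\zeta\neq0$ on $\supp h$.}
A point of the plane has zero capacity. So for small $\delta>0$ there is $\kappa\in C^\infty(\IC;[0,1])$ which vanishes near $0$ and satisfies $\|1-\kappa\|^2_{H^1(\IC)}\leq\delta$. Since $\nabla\zeta$ is bounded, Fubini's theorem gives
\[
\int_\IC\|1-\kappa(\zeta-c)\|^2_{H^1(B)}\,d^2c\leq C\delta .
\]
Hence there is $c\in\IC$ with $|c|\leq\delta^{1/4}$ and $\|1-\kappa(\zeta-c)\|^2_{H^1(B)}\leq C\delta^{1/2}$. Fix $\beta\in C_0^\infty(B)$ equal to $1$ on $\supp h$. Replace $\Psi_0$ by $\Psi_0-c\beta e$, and $h$ by $\kappa(\zeta-c)h$. The new $\zeta$ is $\zeta-c\beta$, and it does not vanish on the support of the new $h$. As $\delta\to0$, the new family tends to $\Xi$ in $H^1$, so the change in $\cF$ is as small as we wish.

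Let $Y$ be a compact neighborhood of $\supp h$ contained in $\{x\in B\mid\zeta(x)\neq0\}$.

\smallskip
\noindent\emph{(2) A loop of functions.}
There is a smooth function $w(s,\theta)$ on $\IR^2$, $2\pi$-periodic in $\theta$, with
\begin{equation}\label{E:w}
w(0,\theta)=1,\qquad|w(s,\theta)|^2=1+s^2,\qquad\frac1{2\pi}\int_0^{2\pi}w(s,\theta)\,d\theta=1 .
\end{equation}
Following \cite{Ku,CDS}, take $w=\sqrt{1+s^2}\,e^{i\vartheta(s)\sin\theta}$. Here $\vartheta(s)$ is the inverse of the diffeomorphism $\vartheta\mapsto\operatorname{sgn}(\vartheta)\,(J_0(\vartheta)^{-2}-1)^{1/2}$ from $(-z_0,z_0)$ onto $\IR$, where $J_0$ is the Bessel function and $z_0$ is its first positive zero. The mean of $e^{i\vartheta\sin\theta}$ is $J_0(\vartheta)$, which gives \eqref{E:w}. It follows from \eqref{E:w} that $w-1$ has mean $0$ and that $|w-1|^2$ has mean $s^2$.

From now on let $w=w(h/|\zeta|,\theta)$. Define
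\[
\Psi^\theta=\Psi_0+(w-1)\zeta e=\Psi^\perp+w\zeta e\quad\text{on }Y ,
\]
and $\Psi^\theta=\Psi_0$ outside $\supp h$. This is a $C^1$ function of $(x,\theta)$, with three properties on $Y$. First, $\langle e,\bsA^j\Psi^\theta\rangle=vw\zeta\neq0$, so $\Psi^\theta$ does not vanish. Second,
\begin{equation}\label{E:flux}
\langle\Psi^\theta,\bsA^j\Psi^\theta\rangle=\langle\Psi^\perp,\bsA^j\Psi^\perp\rangle+v\,(|\zeta|^2+h^2)
\end{equation}
does not depend on $\theta$. Third, the mean over $\theta$ of $\Psi^\theta(\Psi^\theta)^*$ is $\Psi_0\Psi_0^*+h^2ee^*$.

Let $\rho_\theta$ and $q_\theta$ be the functions $\rho$ and $q$ of the family $(\Psi^\theta,\Psi_1,\dots,\Psi_{m-1})$, computed with $\theta$ held fixed. By the third property, their means over $\theta$ are $\rho[\Xi]$ and $q[\Xi]$. By the first, $\rho_\theta$ has a positive lower bound on $Y$.

\smallskip
\noindent\emph{(3) A corrector.}
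The function $\mu=q[\Xi]/\rho[\Xi]$ is continuous on $Y$. The function $\mu\rho_\theta-q_\theta$ is continuous in $(x,\theta)$, has mean zero in $\theta$, and vanishes for $x\notin\supp h$. Integrate it in $\theta$ and mollify in $x$. Given $\eta>0$, this produces a real $C^1$ function $G(x,\theta)$, periodic in $\theta$ and supported in $x$ in the interior of $Y$, with
\begin{equation}\label{E:G}
|q_\theta+\partial_\theta G-\mu\rho_\theta|\leq\eta\quad\text{on }Y .
\end{equation}
Put $\Phi^\theta=G\,v^{-1}|w\zeta|^{-2}\,w\zeta e$. Then
\begin{equation}\label{E:Phi}
\re\langle\Psi^\theta,\bsA^j\Phi^\theta\rangle=G .
\end{equation}

\smallskip
\noindent\emph{(4) The oscillating function.}
For large $\lambda$ let
\[
\Psi(x)=\big(\Psi^\theta(x)+\lambda^{-1}\Phi^\theta(x)\big)\big|_{\theta=\lambda x_j},\qquad\Xi'=(\Psi,\Psi_1,\dots,\Psi_{m-1}).
\]
In the expansion of $\dv\bsJ[\Psi]$, the term of order $\lambda$ is the $\theta$-derivative of \eqref{E:flux}, which vanishes. By \eqref{E:Phi}, the terms of order $1$ are $\dv_x\bsJ[\Psi^\theta]+2\partial_\theta G$. Hence, uniformly on $Y$ and with $\theta=\lambda x_j$,
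\[
q[\Xi']=q_\theta+\partial_\theta G+O(\lambda^{-1}),\qquad\rho[\Xi']=\rho_\theta+O(\lambda^{-1}).
\]
A continuous periodic function of $\lambda x_j$ converges weakly to its mean. So \eqref{E:G} gives
\[
\limsup_{\lambda\to\infty}\int_Y\frac{q[\Xi']^2}{\rho[\Xi']}\,dx\leq\int_Y\frac1{2\pi}\int_0^{2\pi}\frac{(|\mu|\rho_\theta+\eta)^2}{\rho_\theta}\,d\theta\,dx .
\]
As $\eta\to0$, the right side tends to $\int_Y\mu^2\rho[\Xi]=\int_Yq[\Xi]^2/\rho[\Xi]$. Outside $Y$ the families $\Xi'$ and $\Xi$ have the same $\rho$ and $q$. Thus $\cF[\Xi']$ exceeds $\cF[\Xi]$ by as little as we wish if we choose first $\eta$ small and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}] We divide the argument into five steps.

\medskip
\noindent\textit{\underline{Step 1.} Reductions.}
Replacing $(\bsA^j,\bsV)$ by $(-\bsA^j,-\bsV)$ exchanges $n_+$ with $n_-$ and $\tau_+$ with $\tau_-$. So in i.\ and ii.\ we need only treat the sign $+$.

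As in \cite{NN}, multiplication by $\bsE^{1/2}$ maps the energy space unitarily onto $L^2(\Om)^k$ and preserves $C_0^1(\Om)^k$. It transforms $\ID_\bsV$ into an operator \eqref{E:op} with $\bsE=\one$, coefficients $\bsE^{-1/2}\bsA^j\bsE^{-1/2}$ and potential $\bsV_\bsE+\bsE^{-1/2}\bsV\bsE^{-1/2}$. Here $\bsV_\bsE$ is continuous, Hermitian and independent of $\bsV$. The sets $K(x)$ do not change. We may therefore take $\bsE=\one$ in Steps 2 and 4.

\medskip
\noindent\textit{\underline{Step 2.} Approximate solutions.}
Assume that $\tau_+=\infty$ almost everywhere. Let $\bsV$ be continuous and Hermitian, let $X\subset\Om$ be compact, let $f\in L^2(\Om)^k$ vanish outside $X$, and let $\eps>0$. Put $U=\Om\setminus X$. We show that there are $\Psi\in C_0^1(\Om)^k$ and a continuous Hermitian $\bsW$ with compact support in $U$, traceless if $k\geq2$, such that
\begin{equation}\label{E:key}
\|(1+\IT_{\bsV+\bsW})\Psi-f\|<\eps .
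\end{equation}

Let $\bsP$ and $b=b_\bsP$ be given by Lemma~\ref{L:flow}. For a smooth function $\omega:\Om\to[0,\frac\pi2]$, let $\IL_\omega$ be the operator $\IL$ formed with the coefficients
\[
\bsA^j_\omega=\cos^2\omega\,\bsA^j+\sin^2\omega\,b_j\one .
\]
Choose $\omega_0$ equal to $0$ near $X$ and to $\frac\pi2$ outside a compact set, and put $\wti\bsV=\cos^2\omega_0\,\bsV$. By Lemma~\ref{L:glue} there is $\psi\in C_0^1(\Om)^k$ with $\|(1+\IL_{\omega_0}+i\wti\bsV)\psi-f\|<\eps$.

We first remove the set $Z=\{x\in\supp\psi\mid\bsA^1(x)=\dots=\bsA^d(x)=0\}$, on which no beam can be placed. Let $Z_\delta$ be its $\delta$-neighborhood. Take a smooth $\kappa_\delta$ with values in $[0,1]$, equal to $0$ near $Z$ and to $1$ outside $Z_\delta$, with $|\nabla\kappa_\delta|\leq C/\delta$. For $\omega=\kappa_\delta\omega_0$,
\[
\bsA^j_\omega-\bsA^j_{\omega_0}=(\sin^2\omega-\sin^2\omega_0)(b_j\one-\bsA^j),
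\]
and the last factor is $O(\delta)$ on $Z_\delta$. So this difference is $O(\delta)$, and its first derivatives are bounded uniformly in $\delta$. They vanish outside $Z_\delta$ and almost everywhere on $Z$. Since the measure of $Z_\delta\setminus Z$ tends to $0$, we get $\IL_\omega\psi\to\IL_{\omega_0}\psi$ in $L^2$. Fix $\delta$ so small that
\[
r=(1+\IL_\omega+i\wti\bsV)\psi-f\quad\text{satisfies}\quad\|r\|<\eps .
\]

The set $Y=\supp\psi\cap\supp\omega$ is a compact subset of $U$. At each $x_0\in Y$, one of the matrices $\bsP^{1/2}\bsA^j\bsP^{1/2}$ is nonzero. A nonzero Hermitian matrix has all its diagonal entries nonzero in some orthonormal basis $u_1,\dots,u_k$, because each diagonal entry is a nontrivial real analytic function on the connected group of unitary matrices. The $C^1$ functions $e_l=\bsP^{1/2}u_l$ then satisfy $\sum_le_le_l^*=\bsP$, and $\langle e_l,\bsA^je_l\rangle\neq0$ on a closed ball in $U$ centered at $x_0$.

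Cover $Y$ by finitely many of the corresponding open balls $B_a$, with functions $e_{al}$. Choose real $\chi_a\in C_0^\infty(B_a)$ with $\sum_a\chi_a^2=1$ on $Y$. Let $\Xi$ be the family which consists of
\[
\Psi_0=\cos\omega\,\psi\qquad\text{and the beams}\qquad\Psi_{al}=\chi_a\sin\omega\,|\psi|\,e_{al}.
\]
Then $\sum_{a,l}\Psi_{al}\Psi_{al}^*=\sin^2\omega\,|\psi|^2\bsP$. Hence $\rho[\Xi]=|\psi|^2$, and the total current of $\Xi$ is $(\langle\psi,\bsA^j_\omega\psi\rangle)_j$. By \eqref{E:cont} for $\IL_\omega$, we have $q[\Xi]=\re\langle\psi,r\rangle$ on $U$. Therefore
\[
\cF[\Xi]\leq\int_U|r|^2\,dx .
\]

Lemmas~\ref{L:corr} and~\ref{L:pot} now give $\Psi$ and $\bsW$ such that $\int_U|(1+\IT_{\bsV+\bsW})\Psi|^2$ exceeds $\int_U|r|^2$ by as little as we wish. Near $X$ we have $\Psi=\psi$, $\omega=0$, $\wti\bsV=\bsV$ and $\bsW=0$, so $(1+\IT_{\bsV+\bsW})\Psi-f=r$ on $X$. Since $\|r\|<\eps$, this proves \eqref{E:key}.

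\medskip
\noindent\textit{\underline{Step 3.} Proof of i.}
Let $\bsE$ be general. Fix a countable dense set of compactly supported functions $f$ in the energy space. For each such $f$ and each integer $n\geq1$, let
\[
\mathcal O(f,n)=\big\{\bsV\in\cV\ \big|\ \dist\big(f,\Ran(\ID_\bsV-i)\big)<1/n\big\}.
\]
This set is open, because for fixed $\Psi\in C_0^1(\Om)^k$ the vector $(\ID_\bsV-i)\Psi$ depends continuously on $\bsV$.

Let $\bsV\in\cV$, and let $X$ be any compact set containing $\supp f$. By Steps 1 and 2 there are $\Psi$ and a continuous Hermitian $\bsW$, with compact support in $\Om\setminus X$, such that $(\ID_{\bsV+\bsW}-i)\Psi$ is at distance less than $1/n$ from $f$. This remains true after a slight mollification of $\bsW$. So $\mathcal O(f,n)$ contains a potential which agrees with $\bsV$ near $X$. As $X$ is arbitrary, $\mathcal O(f,n)$ is dense.

The set $\{\bsV\in\cV\mid n_+(\bsV)=0\}$ is the intersection of the sets $\mathcal O(f,n)$. By Baire's theorem it is a dense $G_\delta$. If $\bsE=\one$ and $k\geq2$, then $\bsW$ is traceless, and the same argument works in $\cV_0$.

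\medskip
\noindent\textit{\underline{Step 4.} Proof of ii.}
The function $\varphi=e^{-\tau_+}$ is Borel by Lemma~\ref{L:ray}. It satisfies $0\leq\varphi\leq1$ and is positive on a set of positive measure. For the flow of any $b_\bsP$ with $\bsP\in\cP$ we have $\tau_+(x)\geq t+\tau_+(F_tx)$, so Lemma~\ref{L:transport}ii.\ applies to $\varphi$. Using \eqref{E:reg} with $\bsM=\Psi\Psi^*$, we obtain
\begin{equation}\label{E:sub}
\int_\Om\varphi\,\big(|\Psi|^2+\dv\bsJ[\Psi]\big)\,dx\leq0\qquad\text{for all }\Psi\in C_0^1(\Om)^k .
\end{equation}
Let $\IH$ be the closure of $\IT_\bsV$, and let $\dlab\cdot,\cdot\drab_\varphi$ and $\|\cdot\|_\varphi$ be formed with the measure $\varphi\,dx$. By \eqref{E:cont} and \eqref{E:sub},
\begin{equation}\label{E:weight}
2\re\dlab\Psi,\IH\Psi\drab_\varphi\leq-\|\Psi\|_\varphi^2\qquad\text{for all }\Psi\in\mathcal D(\IH).
\end{equation}

Suppose that $n=n_+(\bsV)$ is finite. For $\lambda>0$, the Cayley transform $\IU=(\lambda-\IH)(\lambda+\IH)^{-1}$ is an isometry defined on the closed subspace $\Ran(\lambda+\IH)$, which has codimension $n$. So $\mathcal D(\IU^p)$ has codimension at most $np$. We claim that, for $a>0$ and an integer $p>2\lambda/a^2$, the space $\mathcal D(\IU^p)$ contains no $f\in\mathcal D(\IH)$ with
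\begin{equation}\label{E:good}
\|f\|=1,\qquad\|f\|_\varphi\geq a,\qquad\|\IH f\|\leq a\lambda/2 .
\end{equation}

Suppose it does. Put $f_l=\IU^lf$, and for $l<p$ write $f_l=(\lambda+\IH)\Psi_l$. Then $f_{l+1}=(\lambda-\IH)\Psi_l$, and \eqref{E:weight} gives
\begin{equation}\label{E:growth}
\|f_{l+1}\|_\varphi^2-\|f_l\|_\varphi^2=-4\lambda\re\dlab\Psi_l,\IH\Psi_l\drab_\varphi\geq2\lambda\|\Psi_l\|_\varphi^2=\frac{\|f_l+f_{l+1}\|_\varphi^2}{2\lambda}.
\end{equation}
In particular $\|f_l\|_\varphi\geq a$ for all $l$. Since $f\in\mathcal D(\IH)$, we have $(\lambda+\IH)\IH\Psi_0=\IH f$. Hence
\[
\|f_l-f_{l+1}\|=\|f_0-f_1\|=2\|\IH\Psi_0\|\leq2\|\IH f\|/\lambda\leq a .
\]
It follows that $\|f_l+f_{l+1}\|_\varphi\geq2\|f_l\|_\varphi-a\geq a$. Summing \eqref{E:growth} gives $1\geq\|f_p\|_\varphi^2\geq pa^2/(2\lambda)>1$. This contradiction proves the claim.

We now exhibit a large space of such functions. Fix $\beta\in C_0^\infty(\IR^d)^k$, supported in the open unit ball and of norm $1$, and let $f_{y,r}(x)=r^{-d/2}\beta((x-y)/r)$. By Lebesgue's differentiation theorem, applied to $\varphi$ and to $|\bsV|^2$, for almost every $y\in\Om$ we have
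\[
\lim_{r\to0}\|f_{y,r}\|_\varphi^2=\varphi(y),\qquad\limsup_{r\to0}r\|\IH f_{y,r}\|<\infty .
\]
So there are $a,\Lambda,r_0>0$ and a bounded set $\Sigma\subset\Om$ of positive measure such that, for $y\in\Sigma$ and $r<r_0$, the function $f_{y,r}$ is supported in $\Om$ and satisfies $\|f_{y,r}\|_\varphi\geq a$ and $\|\IH f_{y,r}\|\leq\Lambda/r$. A maximal $2r$-separated subset of $\Sigma$ has at least $cr^{-d}$ points, where $c>0$ does not depend on $r$. The corresponding functions have disjoint supports. Hence every unit vector in their span satisfies \eqref{E:good} with $\lambda=2\Lambda/(ar)$.

Let $p$ be the least integer greater than $2\lambda/a^2$. By the claim, this span meets $\mathcal D(\IU^p)$ only in $0$. Therefore
\[
cr^{-d}\leq np\leq n\,\big(1+4\Lambda a^{-3}r^{-1}\big)\qquad\text{for all }r<r_0 .
\]
This forces $n\geq1$, and it is impossible for finite $n$ if $d\geq2$.

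\medskip
\noindent\textit{\underline{Step 5.} Proof of iii.}
By ii., (a) implies that $\tau_+=\tau_-=\infty$ almost everywhere. By i., the latter implies (b), and (b) implies (a). Condition (c) clearly gives $\tau_+=\tau_-=\infty$ almost everywhere. Conversely, if this holds, apply Lemma~\ref{L:flow} in each time direction. Almost every point is then the initial point of a ray on $[0,\infty)$ and the final point of a ray on $(-\infty,0]$, and joining the two gives (c).
\end{proof}

\section{Consequences}\label{S:3}

We say that the system is \emph{confinable} if the equivalent conditions of Theorem~\ref{T:1}iii.\ hold. Deficiency indices are stable under bounded perturbations, so a confining potential remains confining when it is changed by a bounded one. In particular, a confinable system has a smooth confining potential which vanishes on any prescribed compact set.

The first corollary requires nothing of the domain or of the size of the coefficients.

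\begin{corollary}\label{C:zero}
Suppose that, for $x$ outside a compact subset of $\Om$, none of the matrices $\bssig(x,\xi)$, $\xi\in\IR^d$, is positive definite. Then $\ID_\bsV$ is essentially self-adjoint for generic $\bsV\in\cV$. The hypothesis holds if $\Tr(\bsE^{-1}\bsA^j)=0$ for all $j$, and it holds for every elliptic system when $d\geq2$.
\end{corollary}

\begin{proof}
By \eqref{E:supp} and the separation theorem, the hypothesis says that $0\in K(x)$ outside a compact set. Follow an integral curve of some $b_\bsP$, in either time direction. Either it exists for all times, or it leaves the compact set, and then it can be continued as a constant ray.

If the traces vanish, then $\bsE^{-1}\bssig(x,\xi)$ cannot have only positive eigenvalues. If $d\geq2$ and $\bssig(x,\xi)>0$, then $\bssig(x,\cdot)$ is singular somewhere on any path from $\xi$ to $-\xi$ in $\IR^d\setminus\{0\}$, so the system is not elliptic.
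\end{proof}

For regular boundaries the criterion becomes algebraic.

\begin{corollary}\label{C:bdry}
Let $\Om$ be bounded with $C^2$ boundary and outer normal $\nu$. Let $\bsE,\bsA^j\in C^1(\bar\Om)$, with $\bsE>0$ on $\bar\Om$. The system is confinable if and only if there is no $x\in\partial\Om$ at which $\bssig(x,\nu(x))$ is positive definite or negative definite.
\end{corollary}

\begin{proof}
We may take $\bsE=\one$. By symmetry it suffices to show that $\tau_+=\infty$ almost everywhere if and only if $\bssig(x,\nu(x))$ is nowhere positive definite. The function $\delta(x)=\dist(x,\partial\Om)$ is $C^2$ up to the boundary in a collar, with $\nabla\delta=-\nu$ on $\partial\Om$.

Suppose that $\bssig(x_0,\nu(x_0))>0$. Near $x_0$, all $v\in K(x)$ satisfy $|v|\leq C$ and $v\cdot\nabla\delta\leq-c<0$. So $\tau_+(x)\leq\delta(x)/c$ for all $x\in\Om$ sufficiently close to $x_0$.

Suppose that there is no such $x_0$. The largest eigenvalue of $\bssig(x,\nabla\delta(x))$ is Lipschitz in the collar and nonnegative on $\partial\Om$. It therefore exceeds $-C\delta(x)$ at the interior points of the collar, for some $C$. Near each such point, a constant positive definite density matrix satisfies $b_\bsP\cdot\nabla\delta>-C\delta$. A partition of unity gives $\bsP\in\cP$ with this property throughout a collar. Along the integral curves of $b_\bsP$ the function $\delta$ decays at most exponentially, so $\tau_+=\infty$ everywhere.
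\end{proof}

By comparison, a self-adjoint local boundary condition can exist only if $\bssig(x,\nu(x))$ has as many positive as negative eigenvalues. A potential needs much less.

In dimension one we obtain an integral test. Here $K(x)$ is the interval between the extreme eigenvalues of $\bsE^{-1}\bsA^1$. The sufficient conditions of \cite[Theorem~3.8]{LM} and \cite{NN} involve the largest speed in $K(x)$. The exact condition for confinability involves the smallest one.

\begin{corollary}\label{C:1d}
Let $\Om=(x_-,x_+)$ and $c_*(x)=\dist(0,K(x))$. The system is confinable if and only if
\[
\int_{x_-}^{x_0}\frac{dx}{c_*(x)}=\int_{x_0}^{x_+}\frac{dx}{c_*(x)}=\infty\qquad\text{for every }x_0\in\Om .
\]
\end{corollary}

\begin{proof}
The point $v(x)$ of $K(x)$ nearest to $0$ is a locally Lipschitz function of $x$. If the integrals diverge, the solutions of $\dot\gamma=v(\gamma)$ exist for all times. Suppose that the second integral converges; the other case is the same. Then $c_*$, being locally Lipschitz, has no zero in $(x_0,x_+)$. So all velocities on that interval have the same sign, and there either $\tau_+(x)$ or $\tau_-(x)$ is at most $\int_x^{x_+}dy/c_*(y)$.
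\end{proof}

Finally, the criterion can be expressed without curves, as a Liouville property.

\begin{corollary}\label{C:Liouville}
The system fails to be confinable if and only if, for one choice of sign, there is a nonzero $0\leq\varphi\in L^\infty(\Om)$ with $\pm\bssig(x,\nabla\varphi)\geq\varphi\bsE$ in the weak sense, that is,
\[
\int_\Om\varphi\,\big(\langle\Psi,\bsE\Psi\rangle\pm\dv\bsJ[\Psi]\big)\,dx\leq0\qquad\text{for all }\Psi\in C_0^1(\Om)^k .
\]
\end{corollary}

\begin{proof}
The inequality is invariant under the reductions of Step 1, so we may take $\bsE=\one$. If the system is not confinable, then by \eqref{E:sub} one of the functions $e^{-\tau_\pm}$ is such a $\varphi$. Conversely, the rest of Step 4 uses only \eqref{E:sub} and the normalization $\varphi\leq1$.
\end{proof}

\section{Applications to wave propagation problems}\label{S:4}

\begin{example}[Electromagnetic and elastic waves]
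When Maxwell's equations or the equations of linear elasticity are written in the form \eqref{E:op}, as in \cite{Wi,NN}, the matrix $\bsE$ is block diagonal and the $\bsA^j$ are block off-diagonal. Hence $\Tr(\bsE^{-1}\bsA^j)=0$, and Corollary~\ref{C:zero} applies. In an arbitrary anisotropic $C^1$ medium filling an arbitrary domain, a generic Hermitian zero order term confines the energy. The speeds need not tend to zero at the boundary, as they must in the criteria of \cite{NN}. The zero order term is complex in general, so it need not preserve real fields.
\end{example}

\begin{example}[Sound in a moving fluid]
Consider a fluid with density $\varrho>0$, sound speed $c>0$ and velocity $v$, all of class $C^1(\bar\Om)$, in a bounded $C^2$ domain $\Om\subset\IR^3$. The principal part of the linearized equations for pressure and velocity is given by
\[
\bsE=\diag(\varrho^{-1}c^{-2},\varrho,\varrho,\varrho),\qquad
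\bssig(x,\xi)=(v\cdot\xi)\,\bsE+\begin{bmatrix}0&\xi^T\\ \xi&0\end{bmatrix}.
\]
The eigenvalues of $\bsE^{-1}\bssig$ are $v\cdot\xi$, twice, and $v\cdot\xi\pm c|\xi|$. By Corollary~\ref{C:bdry}, the system is confinable if and only if
\[
|v\cdot\nu|\leq c\quad\text{on }\partial\Om .
\]
So supersonic inflow or outflow is the only obstruction. At a point of subsonic outflow the boundary matrix has three positive eigenvalues and one negative eigenvalue. No self-adjoint local boundary condition exists there, but such points do not prevent confinement by a potential.
\end{example}

\begin{example}[Weyl and Dirac operators]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and take $\bsE=\one$ and $\bsA^j=\sigma_j+w_j\one$, with a constant tilt $w\in\IR^3$. By \eqref{E:supp}, $K(x)$ is the closed unit ball centered at $w$. If $|w|\leq1$, the system is confinable on every domain. If $|w|>1$, every ray satisfies $w\cdot\dot\gamma\geq|w|^2-|w|>0$. On a bounded domain both deficiency indices are then infinite for every potential.

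Traceless Hermitian $2\times2$ matrices have the form $-\sigma\cdot\mathcal A$ with $\mathcal A\in\IR^3$. For $w=0$, Theorem~\ref{T:1}i.\ therefore shows that $\sigma\cdot(D-\mathcal A)$ is essentially self-adjoint on any domain in $\IR^3$ for a generic smooth vector potential $\mathcal A$. The same holds for the magnetic Dirac operator, which is unitarily equivalent to the direct sum of $\pm\sigma\cdot(D-\mathcal A)$ plus a bounded mass term. Unlike the planar result of \cite{NNO}, this statement comes with no growth condition on the field.
\end{example}

\begin{example}[An unbalanced transmission line]
Let $\Om=(0,\infty)$, $\bsE=\one$ and $\bsA^1=\diag(1,1,-1)$, so that two modes travel to the right and one to the left. For $\bsV=0$, and hence for every bounded $\bsV$, the deficiency indices are $n_+=1$ and $n_-=2$. The operator then has no self-adjoint extension at all. However, $K(x)=[-1,1]$ contains $0$. By Corollary~\ref{C:zero}, the operator is essentially self-adjoint for a generic smooth potential.
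\end{example}

\end{document}
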